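\documentclass[11pt]{amsart}

\usepackage{amssymb,amsmath}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}

\usepackage{hyperref}

\newcommand{\D}{\mathcal{D}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Boundary perturbations on $L^p$]{Boundary perturbations of positive semigroups on $L^p$ beyond Greiner's condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a generation theorem for unbounded positive perturbations of boundary conditions on $L^p$, $1\le p<\infty$. It contains the $L^1$ theorem of Gwi\.zd\.z and Tyran-Kami\'nska, and it does not require Greiner's condition, admissibility or analyticity. Its two integral conditions are sharp. The proof also yields an $L^p$ version of Desch's perturbation theorem. We apply the result to a two-phase population model with diffusion.
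\end{abstract}

\maketitle

\section{Introduction}

This paper is concerned with the initial-boundary value problem
\begin{equation}\label{e:eq}
u'(t)=Au(t),\quad \Psi_0u(t)=\Psi u(t),\quad t>0,\quad u(0)=f,
\end{equation}
on a space $L^p$ with $1\le p<\infty$. For $\Psi=0$ the problem is assumed to be governed by a \emph{positive semigroup}, that is, a $C_0$-semigroup of positive operators, with generator $A_0$. We ask when this remains true for a positive, possibly unbounded $\Psi$. The answer involves the Dirichlet operator $\Psi(\lambda)$, which maps a boundary value $v$ to the solution of $Aw=\lambda w$, $\Psi_0w=v$. The standard facts about semigroups used below can be found in \cite{EN}.

Greiner \cite{greiner} treated bounded $\Psi$ under the condition
\begin{equation}\label{e:greiner}
\limsup_{\lambda\to\infty}\lambda\|\Psi(\lambda)\|<\infty .
\end{equation}
Gwi\.zd\.z and Tyran-Kami\'nska \cite[Theorem 1]{GT} allowed unbounded positive $\Psi$ between $L^1$ spaces; see \cite{TK} for a continuation. They assume that $I-\Psi\Psi(\lambda)$ has a positive inverse and that a Green-type inequality holds, which implies \eqref{e:greiner}. Condition \eqref{e:greiner} is also assumed in the recent theorem of El Gantouh, Zheng and Zhu \cite{EZZ}. It fails for diffusions with Dirichlet conditions on $L^1$, and it cannot hold on a reflexive space \cite[Remark 2.1]{EZZ}. The general results known to us that avoid it require either analyticity \cite{ABE17} or $L^r$-admissibility, with a common exponent $r$, of both $\Psi$ and the control operator associated with $\Psi_0$ \cite{ABE14,HMR,EG,BE24}. In certain limit cases admissibility follows from positivity \cite{AGPS,BE25}.

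We keep the positivity assumptions of \cite{GT} and drop the Green-type inequality. On $L^1$ we allow $\lambda\|\Psi(\lambda)\|$ to grow, and we determine how much growth a given decay of $\|\Psi R(\lambda,A_0)\|$ permits. On every $L^p$ we show that it is enough for the norm of the difference between the perturbed and the unperturbed resolvent to be integrable at infinity. This is close to the necessary condition that the norm be $O(1/\lambda)$, and examples show that the gap cannot be narrowed. A third criterion, suited to transport equations on $L^p$, involves no decay at all. We also obtain an $L^p$ version of the theorem of Desch \cite{desch} and Voigt \cite{voigt} on additive perturbations.

The proof in \cite{GT} uses a Hille--Yosida operator on the product of the state space and the boundary space, which is not available without \eqref{e:greiner}. We estimate the powers of the resolvent directly. The main tool is a H\"older inequality for positive operators. Its use is borrowed from the proofs by Weis \cite{weis} and Vogt \cite{vogt} that the growth and spectral bounds of a positive semigroup on $L^p$ coincide. Arnold \cite{arnold} has recently applied Weis's method to Kreiss bounded semigroups. In those papers the semigroup is given, while here its existence is the question. We illustrate the results with a two-phase model in which \eqref{e:greiner}, analyticity and admissibility can all fail (see Section~\ref{s:final}).

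\section{General results}\label{s:general}

Let $L^p=L^p(E,\mathcal{E},m)$ be a real Lebesgue space over a $\sigma$-finite measure space, where $1\le p<\infty$, and let $1/p+1/q=1$. The boundary space $U$ is an arbitrary Banach lattice. Consider a linear subspace $\D\subseteq L^p$ and linear operators $A\colon\D\to L^p$ and $\Psi_0,\Psi\colon\D\to U$. For any linear $\Phi\colon\D\to U$ we write $A_\Phi$ for the restriction of $A$ to
\[
\D(A_\Phi)=\{f\in\D:\Psi_0f=\Phi f\}.
\]
Our standing assumptions are the first three conditions of \cite{GT}, transferred to this setting. For some $\omega\ge0$:
\begin{enumerate}[(i)]
\item for each $\lambda>\omega$ there is a positive linear operator $\Psi(\lambda)\colon U\to\D$ such that $A\Psi(\lambda)v=\lambda\Psi(\lambda)v$ and $\Psi_0\Psi(\lambda)v=v$ for $v\in U$;
\item $\Psi$ is positive, and $I-\Psi\Psi(\lambda)$ has a positive inverse on $U$ for each $\lambda>\omega$;
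\item $A_0$ generates a positive semigroup $\{S_0(t)\}_{t\ge0}$ with $\|S_0(t)\|\le Me^{\omega t}$.
\end{enumerate}
The number $\omega$ may be increased at will. The operators $\Psi(\lambda)$, $\Psi\Psi(\lambda)$ and $\Psi R(\lambda,A_0)$ are positive and defined on a whole Banach lattice, so they are bounded. The symbol $\int^\infty$ denotes an integral over $(\lambda_0,\infty)$ with $\lambda_0$ sufficiently large.

\begin{theorem}\label{t:main}
Under conditions {\rm(i)--(iii)} the operator $A_\Psi$ is densely defined, and $R(\lambda,A_\Psi)=R(\lambda,A_0)+\Delta(\lambda)$ for $\lambda>\omega$, where
\begin{equation}\label{e:res}
\Delta(\lambda)=\Psi(\lambda)(I-\Psi\Psi(\lambda))^{-1}\Psi R(\lambda,A_0).
\end{equation}
It generates a positive semigroup on $L^p$ in each of the following cases.
\begin{enumerate}
\item[\rm(a)] $p=1$ and there is a continuous nondecreasing function $N\colon(\omega,\infty)\to(0,\infty)$ such that
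\[
\lambda\|\Psi(\lambda)\|\le N(\lambda)\quad\text{and}\quad\int^\infty\|\Psi R(\lambda,A_0)\|\,dN(\lambda)<\infty .
\]
\item[\rm(b)] $\int^\infty\|\Delta(\lambda)\|\,d\lambda<\infty$. This holds, in particular, if
\[
\int^\infty\|\Psi(\lambda)\|\,\|\Psi R(\lambda,A_0)\|\,d\lambda<\infty .
\]
\item[\rm(c)] There is a positive linear operator $\Phi\colon\D\to U$ such that $A_{\eps\Phi}$ generates a $C_0$-group of positive operators for all small $\eps>0$.
\end{enumerate}
\end{theorem}

The theorem of \cite{GT} is contained in case (a) with $N\equiv1$; see Remark~\ref{r:GT}. Cases (b) and (c) rest on a comparison theorem in which the boundary plays no role, and we prove it first.

\begin{theorem}\label{t:dom}
Let $G_0$ generate a positive semigroup $\{S_0(t)\}_{t\ge0}$ on $L^p$. Let $G$ be a densely defined operator such that $\Delta(\lambda)=R(\lambda,G)-R(\lambda,G_0)$ exists and is positive for all large $\lambda$. Suppose that $\int^\infty\|\Delta(\lambda)\|\,d\lambda<\infty$, or that $G_0$ generates a $C_0$-group of positive operators. Then $G$ generates a positive semigroup $\{S(t)\}_{t\ge0}$. In the first case there is a constant $C$ such that
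\begin{equation}\label{e:close}
\|S(t)-S_0(t)\|\le C\int_{1/(4t)}^\infty\|\Delta(\lambda)\|\,d\lambda\quad\text{for all small }t>0.
\end{equation}
\end{theorem}

\begin{proof}
After subtracting a positive multiple of the identity from $G_0$ and $G$, we may assume that $\|S_0(t)\|\le M$ for $t\ge0$ and that $\Delta(\lambda)$ exists and is positive for all $\lambda>0$. For $\lambda>0$ put
\[
J=\lambda R(\lambda,G_0),\quad K=\lambda R(\lambda,G),\quad P=K-J .
\]
Then $0\le J\le K$, $\|J^n\|\le M$, and
\begin{equation}\label{e:tel}
K^n-J^n=\sum_{j+k=n-1}J^jPK^k,\quad n\ge1 .
\end{equation}

\emph{Step 1. Three observations.} First, $G$ generates a positive semigroup as soon as there are $\tau>0$ and $M_1\ge1$, independent of $\lambda$, such that
\begin{equation}\label{e:goal}
\|K^n\|\le M_1\quad\text{whenever }0\le n\le\tau\lambda .
\end{equation}
Indeed, let $\lambda>\omega_1=(1+2\log M_1)/\tau$. Since $\lfloor\tau\lambda\rfloor\ge\tau\lambda/2$, we get
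\[
\|K^n\|\le M_1^{1+2n/(\tau\lambda)}\le M_1e^{\omega_1n/\lambda}\le M_1(1-\omega_1/\lambda)^{-n}
\]
for all $n$, and the Hille--Yosida theorem applies. The operator $S(t)$ is the strong limit of $K^n$ with $\lambda=n/t$, so it is positive.

Second, let $0<\mu\le\lambda$ and $r=1-\mu/\lambda$. The resolvent identity reads $\lambda R(\mu,G)=K+rK\lambda R(\mu,G)$. Iterating it gives
\[
\lambda R(\mu,G)=\sum_{i=1}^lr^{i-1}K^i+r^l\lambda K^lR(\mu,G),
\]
and the same holds for $G_0$ and $J$. As $K^lR(\mu,G)\ge J^lR(\mu,G_0)\ge0$, it follows that $\lambda\Delta(\mu)\ge\sum_{i=1}^lr^{i-1}(K^i-J^i)$. With $l=1$ this shows that $\Delta$, and hence $\|\Delta\|$, is nonincreasing. If $l\le\lambda/\mu$, then $r^{l-1}\ge(1-1/l)^{l-1}\ge1/e$. Therefore
\begin{equation}\label{e:sums}
\sum_{i=1}^lK^i\le e\lambda R(\mu,G),\qquad\sum_{i=1}^l(K^i-J^i)\le e\lambda\Delta(\mu),\qquad1\le l\le\lambda/\mu .
\end{equation}

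Third, let $V$ be a positive operator on $L^p$, and let $f_i\in L^p$ and $g_i\in L^q$ be finitely many nonnegative functions. Then
\begin{equation}\label{e:holder}
\sum_i\langle Vf_i,g_i\rangle\le\langle VF,\Gamma\rangle,\quad\text{where }F=\Big(\sum_if_i^p\Big)^{1/p},\ \Gamma=\Big(\sum_ig_i^q\Big)^{1/q},
\end{equation}
with $\Gamma=\max_ig_i$ if $q=\infty$. To see this, note that $\sum_ic_if_i\le F$, and so $\sum_ic_iVf_i\le VF$, for every $(c_i)$ in the unit ball of $\ell^q$. The supremum over a countable dense subset of the ball gives $(\sum_i(Vf_i)^p)^{1/p}\le VF$ almost everywhere. Now apply H\"older's inequality for sums at each point of $E$ and integrate.

\emph{Step 2. The integrable case.} Fix $n\ge1$ and suppose that $\|K^i\|\le2M$ for $0\le i<n$. We claim that
\begin{equation}\label{e:key}
\|K^n-J^n\|\le32eM^2\int_{\lambda/(4n)}^\infty\|\Delta(\mu)\|\,d\mu .
\end{equation}
Take nonnegative $f\in L^p$ and $g\in L^q$ of norm one, and put $f_i=K^if$ and $g_i=(J^*)^ig$. The index set in \eqref{e:tel} is the disjoint union of the sets
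\[
I_l=\{(j,k):j+k=n-1,\ l\le\min\{j,k\}+1<2l\},
\]
where $l$ runs through those of the numbers $1,2,4,\ldots$ that do not exceed $n$. Fix such an $l$ and let
\[
\Lambda=\{k-b:(j,k)\in I_l,\ 0\le b<l\}=\{j-a:(j,k)\in I_l,\ 0\le a<l\}.
\]
The values of $k$ that occur in $I_l$ are at least $l-1$ and are covered by two blocks of $l$ consecutive integers. Thus $\Lambda\subseteq\{0,\ldots,n-1\}$, and $\Lambda$ has at most $4l$ elements. Define $F$ and $\Gamma$ as in \eqref{e:holder}, with $i$ running through $\Lambda$. Then
\[
\|F\|_p\|\Gamma\|_q\le(4l)^{1/p}\,2M\,(4l)^{1/q}M=8lM^2 .
\]
For fixed $a,b\in\{0,\ldots,l-1\}$ the maps $(j,k)\mapsto k-b$ and $(j,k)\mapsto j-a$ are injective on $I_l$. Hence \eqref{e:holder} with $V=J^aPK^b$ gives
\[
\sum_{(j,k)\in I_l}\langle J^jPK^kf,g\rangle=\sum_{(j,k)\in I_l}\langle J^aPK^bf_{k-b},g_{j-a}\rangle\le\langle J^aPK^bF,\Gamma\rangle .
\]
The left-hand side does not depend on $a$ and $b$, so we may average over them. By \eqref{e:tel} and \eqref{e:sums},
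\[
\sum_{a,b=0}^{l-1}J^aPK^b\le\sum_{i=1}^{2l}(K^i-J^i)\le e\lambda\Delta\Big(\frac{\lambda}{2l}\Big).
\]
Since $\|\Delta\|$ is nonincreasing, we obtain
\[
\sum_{(j,k)\in I_l}\langle J^jPK^kf,g\rangle\le8eM^2\,\frac{\lambda}{l}\,\Big\|\Delta\Big(\frac{\lambda}{2l}\Big)\Big\|\le32eM^2\int_{\lambda/(4l)}^{\lambda/(2l)}\|\Delta(\mu)\|\,d\mu .
\]
These intervals do not overlap for different $l$. Summing over $l$ proves \eqref{e:key}, because $K^n-J^n$ is positive.

Choose $\tau>0$ with $32eM\int_{1/(4\tau)}^\infty\|\Delta(\mu)\|\,d\mu\le1$. If $n\le\tau\lambda$, then \eqref{e:key} gives $\|K^n\|\le2M$. By induction, \eqref{e:goal} holds with $M_1=2M$. Taking $\lambda=n/t$ in \eqref{e:key}, with $t\le\tau$, and letting $n\to\infty$ yields \eqref{e:close}.

\emph{Step 3. The group case.} Increase $M$ so that $\|S_0(t)\|\le M$ for $t\ge-1$. For an integer $l\ge1$ take $\lambda=2l$ and set
\[
W_l=\frac1l\sum_{b=1}^lJ^bS_0(-b/\lambda).
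\]
If $f\in\D(G_0^2)$, then both $Jf$ and $S_0(1/\lambda)f$ differ from $f+G_0f/\lambda$ by at most $M\lambda^{-2}\|G_0^2f\|$ in norm. Thus, for $b\le l$,
\[
\|J^bS_0(-b/\lambda)f-f\|=\Big\|\sum_{i=1}^bJ^{i-1}S_0(-i/\lambda)(J-S_0(1/\lambda))f\Big\|\le\frac{M^3}{\lambda}\|G_0^2f\| .
\]
As $\|W_l\|\le M^2$, we conclude that $W_l\to I$ strongly as $l\to\infty$.

Fix $\mu>1$ and $n\ge1$, and put $Q=R(\mu,G)^n$. This positive operator commutes with $K$, so $J^aQJ^b\le K^{a+b}Q$. Take nonnegative $f\in L^p$ and $g\in L^q$ of norm one. Let $f_i=S_0(-i/\lambda)f$ and $g_i=S_0(-i/\lambda)^*g$ for $1\le i\le l$, and define $F$ and $\Gamma$ as in \eqref{e:holder}. Then $\|F\|_p\|\Gamma\|_q\le lM^2$. We apply \eqref{e:holder} for each fixed value of $a+b$, and then \eqref{e:sums}:
\begin{align*}
\langle W_lQW_lf,g\rangle&\le\frac1{l^2}\sum_{a,b=1}^l\langle K^{a+b}Qf_b,g_a\rangle\\
&\le\frac1{l^2}\sum_{i=2}^{2l}\langle K^iQF,\Gamma\rangle\le2eM^2\|R(1,G)Q\| .
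\end{align*}
The resolvent identity gives $R(1,G)R(\mu,G)\le(\mu-1)^{-1}R(1,G)$. Letting $l\to\infty$, we arrive at
\[
\|R(\mu,G)^n\|\le2eM^2\|R(1,G)\|(\mu-1)^{-n},
\]
and the Hille--Yosida theorem completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $H(\lambda)=\Psi\Psi(\lambda)$. For $\lambda>\omega$ the unique solution $w\in\D$ of $\lambda w-Aw=f$, $\Psi_0w=v$ is $w=R(\lambda,A_0)f+\Psi(\lambda)v$. It lies in $\D(A_\Psi)$ exactly when $v=\Psi R(\lambda,A_0)f+H(\lambda)v$. This proves the formula for the resolvent, and also
\begin{equation}\label{e:trace}
\Psi R(\lambda,A_\Psi)=(I-H(\lambda))^{-1}\Psi R(\lambda,A_0).
\end{equation}
Taking $w=\Psi(\mu)v$ we recover Greiner's identity
\begin{equation}\label{e:dir}
\Psi(\mu)=\Psi(\lambda)+(\lambda-\mu)R(\lambda,A_0)\Psi(\mu),\quad\lambda,\mu>\omega .
\end{equation}
Hence $\Psi(\lambda)$ is nonincreasing in $\lambda$ and tends strongly to $0$ as $\lambda\to\infty$. If $H_1\le H_2$ and both $I-H_1$ and $I-H_2$ have positive inverses, then
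\begin{equation}\label{e:mono}
(I-H_2)^{-1}-(I-H_1)^{-1}=(I-H_2)^{-1}(H_2-H_1)(I-H_1)^{-1}\ge0 .
\end{equation}
In particular, $(I-H(\lambda))^{-1}$ is nonincreasing, so its norm stays bounded as $\lambda\to\infty$.

Let $f=R(\mu,A_0)g$ with $g\ge0$ and $\mu>\omega$. For $\lambda>\mu$ we have $R(\lambda,A_0)f\le f/(\lambda-\mu)$, whence
\[
0\le\lambda\Delta(\lambda)f\le\frac{\lambda}{\lambda-\mu}\Psi(\lambda)(I-H(\mu))^{-1}\Psi f\to0\quad\text{as }\lambda\to\infty .
\]
Thus $\lambda R(\lambda,A_\Psi)f\to f$. Such functions $f$ span $\D(A_0)$, so $A_\Psi$ is densely defined.

\emph{Case} (a). Replacing $A$ by $A-\omega I$ and $N$ by $N(\cdot+\omega)$, we may assume that $\omega=0$. We use the notation and Step~1 of the preceding proof with $G_0=A_0$ and $G=A_\Psi$. Put $\gamma(\mu)=\|\Psi R(\mu,A_\Psi)\|$. By \eqref{e:trace} there is $\mu_0>0$ such that
\[
4e^2M\int_{\mu_0}^\infty\gamma(\mu)\,dN(\mu)\le\frac12 .
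\]
We prove \eqref{e:goal} by induction, with $\tau=1/\mu_0$ and $M_1=2M+8e^2MN(\mu_0)\gamma(\mu_0)$. Let $1\le n\le\lambda/\mu_0$, suppose that $\|K^i\|\le M_1$ for $i<n$, and take $f\ge0$ of norm one. Since $P=\Psi(\lambda)\Psi K$, formula \eqref{e:tel} becomes
\[
K^nf=J^nf+\sum_{k=1}^nJ^{k-1}\Psi(\lambda)v_k,\qquad v_k=\Psi K^{n+1-k}f\ge0 .
\]
Identity \eqref{e:dir} with $\mu=\lambda/l$ reads $\Psi(\lambda/l)=\Psi(\lambda)+(1-1/l)J\Psi(\lambda/l)$. Iterating it gives $\sum_{a=0}^{l-1}J^a\Psi(\lambda)\le e\Psi(\lambda/l)$. The norm of $L^1$ is additive on the positive cone, so for $v\ge0$ and $k\ge l\ge1$ we have
\[
\|J^{k-1}\Psi(\lambda)v\|\le\frac Ml\sum_{a=0}^{l-1}\|J^a\Psi(\lambda)v\|\le\frac{eM}{l}\|\Psi(\lambda/l)v\| .
\]
Using additivity once more, for any set $Z\subseteq\{1,\ldots,n\}$ with least element $l$ we get
\[
\sum_{k\in Z}\|J^{k-1}\Psi(\lambda)v_k\|\le\frac{eM}{\lambda}N(\lambda/l)\Big\|\sum_{k\in Z}v_k\Big\| .
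\]
Let $\sigma(s)$ be the norm of the sum of those $v_k$ for which $N(\lambda/k)>s$. For $Z=\{k\le n:2^i\le N(\lambda/k)<2^{i+1}\}$ the right-hand side above is at most $4eM\lambda^{-1}\int_{2^{i-1}}^{2^i}\sigma(s)\,ds$. Summing over $i\in\mathbb{Z}$ and substituting $s=N(\mu)$, we obtain
\begin{align*}
\|K^nf\|&\le M+\frac{4eM}{\lambda}\int_0^\infty\sigma(s)\,ds\\
&\le M+\frac{4eM}{\lambda}\Big(N(\mu_0)\sigma(0)+\int_{\mu_0}^\infty\sigma(N(\mu))\,dN(\mu)\Big).
\end{align*}
If $1\le l\le\min\{n,\lambda/\mu\}$, then \eqref{e:sums} and the positivity of $\Psi$ give
\[
\Big\|\sum_{k=1}^lv_k\Big\|=\Big\|\Psi\sum_{i=1}^lK^iK^{n-l}f\Big\|\le e\lambda\gamma(\mu)\|K^{n-l}f\| .
\]
With $l=n$ and $\mu=\mu_0$ this shows that $\sigma(0)\le e\lambda\gamma(\mu_0)$. Since $N(\lambda/k)>N(\mu)$ forces $k<\lambda/\mu$, it also shows that $\sigma(N(\mu))\le e\lambda\gamma(\mu)M_1$. Altogether,
\[
\|K^nf\|\le M+4e^2MN(\mu_0)\gamma(\mu_0)+\tfrac12M_1=M_1,
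\]
which completes the induction.

\emph{Case} (b). Apply Theorem~\ref{t:dom} with $G_0=A_0$ and $G=A_\Psi$. The second condition in (b) implies the first because $\|(I-H(\lambda))^{-1}\|$ stays bounded.

\emph{Case} (c). Fix $\mu>\omega$. Take $\eps>0$ so small that $A_{\eps\Phi}$ generates a positive group and that $\eps\Phi\Psi(\mu)$ and $\eps(I-H(\mu))^{-1}\Phi\Psi(\mu)$ have norm less than one. By monotonicity these bounds persist for $\lambda\ge\mu$. Neumann series then show that $\eps\Phi$ and $\Psi+\eps\Phi$ satisfy (ii) with $\mu$ in place of $\omega$. Thus $G=A_{\Psi+\eps\Phi}$ is densely defined and, by \eqref{e:res} and \eqref{e:mono},
\[
R(\lambda,G)\ge R(\lambda,A_{\eps\Phi}),\qquad R(\lambda,G)\ge R(\lambda,A_\Psi)\ge0,\qquad\lambda>\mu .
\]
By the first inequality and Theorem~\ref{t:dom}, $G$ is a generator. By the second, $\|R(\lambda,A_\Psi)^n\|\le\|R(\lambda,G)^n\|$ for all $n$, so $A_\Psi$ satisfies the Hille--Yosida estimates.
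\end{proof}

\begin{remark}\label{r:GT}
In \cite[Theorem 1]{GT} one has $p=1$ and $U=L^1(E_\partial,m_\partial)$, and besides (i)--(iii) it is assumed that
\[
\int_EAf\,dm\le\int_{E_\partial}\Psi_0f\,dm_\partial\quad\text{for all nonnegative }f\in\D .
\]
For $f=\Psi(\lambda)v$ with $v\ge0$ this gives $\lambda\|\Psi(\lambda)\|\le1$. Hence (a) holds with $N\equiv1$, the integral being zero. More generally, on $L^1$ conditions (i)--(iii) and \eqref{e:greiner} suffice for every Banach lattice $U$.
\end{remark}

Like the inequality in Remark~\ref{r:GT}, condition (c) concerns only $A$ and $\Psi_0$. For transport equations the natural choice of $\Phi$ is the outgoing trace.

\begin{example}
Let $U=L^p(\Omega)$ for a $\sigma$-finite measure space $\Omega$. On $L^p((0,1);U)$ consider $Af=f'$ with $\D=W^{1,p}((0,1);U)$ and $\Psi_0f=f(1)$. Conditions (i) and (iii) hold, with $\Psi(\lambda)v(x)=e^{\lambda(x-1)}v$. Put $\Phi f=f(0)$. Extending $f$ to $\R$ by $f(x+1)=\eps f(x)$ and translating, we obtain a positive group with generator $A_{\eps\Phi}$. So $A_\Psi$ generates a positive semigroup for every $\Psi$ satisfying (ii). For $U=\R$ compare \cite[Corollary 25]{ABE14} and \cite[Example 1]{GT}.
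\end{example}

We turn to additive perturbations. Let $G_0$ generate a positive semigroup on $L^p$ and let $B\colon\D(G_0)\to L^p$ be positive. For $p=1$, Desch's theorem \cite{desch,voigt} says that $G_0+B$ is a generator whenever it is resolvent positive. For $p>1$ this is false in general \cite{arendt}, although it is true for analytic semigroups \cite{AR}.

\begin{corollary}\label{c:desch}
Let $G_0$ and $B$ be as above. Then $G_0+B$ generates a positive semigroup on $L^p$ if
\[
\int^\infty\|BR(\lambda,G_0)\|\,\frac{d\lambda}{\lambda}<\infty .
\]
The same is true if $G_0$ generates a positive group and $BR(\lambda,G_0)$ has spectral radius less than one for all large $\lambda$.
\end{corollary}

\begin{proof}
The positive operators $BR(\lambda,G_0)$ are nonincreasing in $\lambda$, so in the first case their norms tend to zero. In both cases, for large $\lambda$,
\[
R(\lambda,G_0+B)-R(\lambda,G_0)=R(\lambda,G_0)\sum_{n\ge1}(BR(\lambda,G_0))^n\ge0 .
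\]
In the first case the norm of this difference is $O(\|BR(\lambda,G_0)\|/\lambda)$. Now apply Theorem~\ref{t:dom}.
\end{proof}

\begin{remark}
For $p=1$ the group case of Theorem~\ref{t:dom} also follows from Arendt's criterion \cite[Theorem 2.5]{arendt}. Neither case extends to all reflexive Banach lattices. On $L^p(\R)\times L^r(\R)$ with $p<r<\infty$, let $G_0=d/dx$ and $B(f_1,f_2)=(0,f_1)$. Then $G_0$ generates a positive group, and $\|BR(\lambda,G_0)\|\le\lambda^{-1+1/p-1/r}$ by Young's inequality. A semigroup generated by $G_0+B$ would map $(f,0)$ to $(f(\cdot+t),tf(\cdot+t))$ for every test function $f$, and this map is unbounded.
\end{remark}

The last result of this section shows that the integral conditions in (a) and (b) cannot be weakened, for any rates with mild regularity.

\begin{theorem}\label{t:sharp}
\begin{enumerate}
\item[\rm(1)] Let $N,\phi\colon(0,\infty)\to(0,\infty)$ be continuous and nondecreasing. Suppose that $\lambda^{-\theta}N(\lambda)$ is nonincreasing for some $\theta\in(0,1)$, that $\phi$ is bounded and concave, and that $\int_1^\infty\phi(1/\lambda)\,dN(\lambda)=\infty$. Then there are operators satisfying {\rm(i)--(iii)} with $p=1$ and $U=\R$ such that
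\[
\lambda\|\Psi(\lambda)\|\le CN(\lambda),\qquad\|\Psi R(\lambda,A_0)\|\le C\phi(1/\lambda),\qquad\lambda>0,
\]
and $A_\Psi$ does not generate a $C_0$-semigroup.
\item[\rm(2)] Let $\delta\colon[1,\infty)\to(0,\infty)$ be nonincreasing. Suppose that $\lambda^\theta\delta(\lambda)$ is nondecreasing for some $\theta\in(0,1/2)$ and that $\int_1^\infty\delta(\lambda)\,d\lambda/\lambda=\infty$. Then for every $p\in[1,\infty)$ there are operators satisfying {\rm(i)--(iii)} such that $\|\Delta(\lambda)\|\le C\delta(\lambda)/\lambda$ for $\lambda\ge1$, and $A_\Psi$ does not generate a $C_0$-semigroup.
\end{enumerate}
\end{theorem}

Thus $\|\Delta(\lambda)\|=O(\lambda^{-1}(\log\lambda)^{-s})$ implies generation if $s>1$, but not if $s=1$: take $\delta(\lambda)=1/(3+\log\lambda)$.

\begin{proof}
(1) Put $b(x)=N(1/x)$. This weight is nonincreasing and integrable near $0$. On $L^1(0,\infty)\times L^1((0,\infty),b(x)dx)$ let $Af=(f_1',-f_2')$, defined for those $f$ which are locally absolutely continuous on $[0,\infty)$ and for which $Af$ belongs to the space. Let $\nu$ be the finite measure on $[0,\infty)$ with $\nu([0,x])=\phi(x)$ for $x>0$, and set
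\[
\Psi_0f=f_2(0),\qquad\Psi f=\int f_1\,d\nu .
\]
Then $A_0$ generates the left translations in the first component and the right translations in the second. We have $\Psi(\lambda)v=(0,ve^{-\lambda x})$ and $\Psi\Psi(\lambda)=0$, so (i)--(iii) hold with $\omega=0$. Moreover,
\[
\lambda\|\Psi(\lambda)\|=\int_0^\infty e^{-s}N(\lambda/s)\,ds\le N(\lambda)\int_0^\infty e^{-s}\max\{1,s^{-\theta}\}\,ds .
\]
By concavity, an interval of length $h$ has $\nu$-measure at most $\phi(h)$. Hence
\[
\|\Psi R(\lambda,A_0)\|\le\sup_{y>0}\int_{[0,y]}e^{-\lambda(y-z)}\,\nu(dz)\le\phi(1/\lambda)\sum_{j\ge0}e^{-j}.
\]

Suppose that $A_\Psi$ generates a semigroup $\{S(t)\}_{t\ge0}$. Let $f_1$ be a continuous probability density supported in $(1-\eps,1)$. By \eqref{e:res} and the uniqueness of Laplace transforms, the second component of $S(t)(f_1,0)$ is
\[
x\mapsto\mathbf{1}_{(0,t)}(x)\int f_1(z+t-x)\,\nu(dz).
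\]
Taking $t=1$ we get $\|S(1)\|\ge\int_{[0,1-\eps]}b(z+\eps)\,\nu(dz)$. Letting $\eps\to0$ and using Fubini's theorem, we reach the contradiction
\[
\|S(1)\|\ge\int_{[0,1)}b(z+)\,\nu(dz)\ge\int_1^\infty\phi(1/\lambda)\,dN(\lambda)=\infty .
\]

(2) We adapt Arendt's example of a translation perturbed by a multiple of $1/x$ \cite{arendt}, with a singular measure in place of the potential. For $j\ge0$ let $\nu_j$ be the Cantor probability measure on $[2^{-j},2^{1-j}]$. Since $\log2/\log3>1/2$, an interval of length $t$ has $\nu_j$-measure at most $C(2^jt)^{1/2}$. The measure $\nu=\sum_j\delta(2^j)\nu_j$ is singular and has no atoms. It has infinite mass near $0$, while $z^{1/p}\nu(dz)$ is finite. Let $U=L^1((0,\infty),z^{1/p}\nu(dz))$.

In $L^p(0,\infty)\times L^p(0,\infty)$ let $\D$ consist of the pairs $f$ such that $f_1\in W^{1,p}(0,\infty)$ and $f_2'=w-v\nu$ in the sense of distributions, for some $w\in L^p(0,\infty)$ and $v\in U$. As $\nu$ is singular, $w$ and $v$ are unique. Put
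\[
Af=(f_1',w),\qquad\Psi_0f=v,\qquad\Psi f=f_1,
\]
where $f_1$ is identified with its bounded continuous representative. Then $A_0$ generates the left translations in both components, and
\[
\Psi(\lambda)v(x)=\Big(0,\int_{(x,\infty)}e^{-\lambda(z-x)}v(z)\,\nu(dz)\Big).
\]
This function has norm at most $\|v\|_U$ by Minkowski's inequality. Again $\Psi\Psi(\lambda)=0$, so (i)--(iii) hold with $\omega=0$. Fubini's theorem gives
\begin{equation}\label{e:ex}
\Delta(\lambda)f(x)=\Big(0,\int_0^\infty e^{-\lambda t}\nu((x,x+t))f_1(x+t)\,dt\Big).
\end{equation}
Let $\Delta_j(\lambda)$ be the same operator with $\nu_j$ in place of $\nu$. The number $\nu_j((x,x+t))$ is bounded both by $C(2^jt)^{1/2}$ and by $\mathbf{1}_{(0,2^{1-j})}(x)$. The inequalities of Minkowski and H\"older give, respectively,
\[
\lambda\|\Delta_j(\lambda)\|\le C(2^j/\lambda)^{1/2}\quad\text{and}\quad\lambda\|\Delta_j(\lambda)\|\le2(\lambda/2^j)^{1/p}.
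\]
For $2^j\le\lambda$ we use the first bound and $\delta(2^j)\le(\lambda/2^j)^\theta\delta(\lambda)$. For $2^j>\lambda$ we use the second bound and $\delta(2^j)\le\delta(\lambda)$. Summing two geometric series yields $\lambda\|\Delta(\lambda)\|\le C\delta(\lambda)$.

If $A_\Psi$ generated a semigroup, then by \eqref{e:ex} the second component of $S(t)(f_1,0)$ would be $\nu((x,x+t))f_1(x+t)$ for $f_1\in C_c(0,\infty)$. This follows by testing against $C_c(0,\infty)$ and comparing Laplace transforms. Since $\nu((x,x+1))\to\infty$ as $x\to0$, the operator $S(1)$ would be unbounded.
\end{proof}

\section{A two-phase model with random maturation}\label{s:model}

In the cell cycle model of \cite{GT} both phases are described by transport equations. We consider a two-phase population in which the first phase involves diffusion. An individual in the first phase has a maturity $x\in(0,1)$, which drifts with speed $c\ge0$ and fluctuates randomly. It passes to the second phase at a constant rate $\rho>0$ and stays there for a fixed time $T_B$. Reproduction takes place in the second phase, according to a finite Borel measure $\beta$ on the interval of ages $(0,T_B]$. The densities $u_1(t,x)$ and $u_2(t,a)$ of the two phases satisfy
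\begin{equation}\label{m:eq}
\frac{\partial u_1}{\partial t}=\frac{\partial^2u_1}{\partial x^2}-c\frac{\partial u_1}{\partial x}-\rho u_1,\qquad\frac{\partial u_2}{\partial t}+\frac{\partial u_2}{\partial a}=0,
\end{equation}
together with
\begin{gather}
u_1(t,0)=\int u_2(t,a)\,\beta(da),\qquad\frac{\partial u_1}{\partial x}(t,1)=cu_1(t,1),\label{m:bc1}\\
u_2(t,0)=\rho\int_0^1u_1(t,x)\,dx .\label{m:bc2}
\end{gather}
Thus births determine the density at $x=0$, as they do in first order models, and there is no flux through $x=1$.

We work in $L^p=L^p(0,1)\times L^p(0,T_B)$ with $U=\R^2$. Let
\[
\D=\{f\in W^{2,p}(0,1)\times W^{1,p}(0,T_B):f_1'(1)=cf_1(1)\},
\]
and for $f\in\D$ put $Af=(f_1''-cf_1'-\rho f_1,-f_2')$ and
\[
\Psi_0f=(f_1(0),f_2(0)),\qquad\Psi f=\Big(\int f_2\,d\beta,\ \rho\int_0^1f_1(x)\,dx\Big).
\]
We call \eqref{m:eq}--\eqref{m:bc2} \emph{well posed} on $L^p$ if $A_\Psi$ generates a $C_0$-semigroup. This turns out to depend on how concentrated $\beta$ is. Extend $\beta$ by zero to $(0,\infty)$ and define, for $h>0$,
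\[
\beta_h(s)=\beta((s,s+h]),\qquad\eta(h)=h^{-1+1/(2p)}\|\beta_h\|_{L^q(0,\infty)} .
\]

\begin{theorem}\label{t:model}
If $\int_0^1\eta(h)\,dh/h<\infty$, then \eqref{m:eq}--\eqref{m:bc2} is well posed on $L^p$ and the semigroup is positive. If the problem is well posed on $L^p$, then $\eta$ is bounded near zero.
\end{theorem}

Section~\ref{s:proof} contains the proof. Suppose that $\|\beta_h\|_\infty\le Ch^\alpha$. Since $\|\beta_h\|_1\le h\beta((0,T_B])$, H\"older's inequality gives $\|\beta_h\|_q\le Ch^{1/q+\alpha/p}$, that is, $\eta(h)\le Ch^{(\alpha-1/2)/p}$. This identifies the critical exponent.

\begin{corollary}\label{c:half}
If $\beta(I)\le C|I|^\alpha$ for all intervals $I$ and some $\alpha>1/2$, then \eqref{m:eq}--\eqref{m:bc2} is well posed on $L^p$ for every $p\in[1,\infty)$. Well-posedness on $L^1$ implies such a bound with $\alpha=1/2$.
\end{corollary}

\section{Proof of Theorem~\ref{t:model}}\label{s:proof}

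We check the hypotheses of Theorem~\ref{t:main}(b). The operator $A_0$ is the direct sum of two operators. The second generates the right translations on $L^p(0,T_B)$. The first is a Sturm--Liouville operator with constant coefficients, a Dirichlet condition at $0$ and a Robin condition at $1$. It is classical that it generates a positive semigroup on $L^p(0,1)$ for $1\le p<\infty$; see \cite{amann}. So (iii) holds.

Let $\kappa$ be the positive root of $\kappa^2+c\kappa=\lambda+\rho$. Then $\kappa/\sqrt\lambda\to1$ as $\lambda\to\infty$, and we take $\lambda$ so large that $\kappa\ge c$. The function
\[
y(x)=e^{-\kappa x}+\frac{\kappa+c}{\kappa}\,e^{-\kappa+(\kappa+c)(x-1)}
\]
solves $y''-cy'-\rho y=\lambda y$ and $y'(1)=cy(1)$, and $e^{-\kappa x}\le y(x)\le3e^{-\kappa x}$ on $[0,1]$. With $y_\lambda=y/y(0)$, condition (i) holds for
\[
\Psi(\lambda)v=(v_1y_\lambda,\ v_2e^{-\lambda a}).
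\]
Writing $\asymp$ for two-sided estimates valid for large $\lambda$, we have
\begin{equation}\label{m:dir}
\|\Psi(\lambda)\|\asymp\|y_\lambda\|_p\asymp\lambda^{-1/(2p)} .
\end{equation}
Next,
\[
\Psi\Psi(\lambda)v=\Big(v_2\int e^{-\lambda a}\,\beta(da),\ v_1\rho\int_0^1y_\lambda(x)\,dx\Big).
\]
Hence $\|\Psi\Psi(\lambda)\|\to0$, and (ii) holds for large $\omega$.

The second coordinate of $\Psi R(\lambda,A_0)f$ is bounded by $C\|f_1\|_p/\lambda$. The first equals
\[
\int_0^{T_B}k_\lambda(s)f_2(s)\,ds,\quad\text{where }k_\lambda(s)=\int_{(s,\infty)}e^{-\lambda(a-s)}\,\beta(da).
\]
For $h=1/\lambda$ we have $e^{-1}\beta_h(s)\le k_\lambda(s)\le\sum_{j\ge0}e^{-j}\beta_h(s+jh)$, so
\begin{equation}\label{m:obs}
\|k_\lambda\|_q\asymp\|\beta_{1/\lambda}\|_q=\lambda^{-1+1/(2p)}\eta(1/\lambda).
\end{equation}
By \eqref{m:dir} and \eqref{m:obs},
\[
\|\Psi(\lambda)\|\,\|\Psi R(\lambda,A_0)\|\le C\big(\lambda^{-1}\eta(1/\lambda)+\lambda^{-1-1/(2p)}\big),
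\]
and the first assertion follows from Theorem~\ref{t:main}(b).

For the second assertion, note that $(I-\Psi\Psi(\lambda))^{-1}\ge I$. Thus, for $f_2\ge0$, the first component of $\Delta(\lambda)(0,f_2)$ is at least $\langle f_2,k_\lambda\rangle y_\lambda$, and
\[
\|\Delta(\lambda)\|\ge\|y_\lambda\|_p\|k_\lambda\|_q\asymp\lambda^{-1}\eta(1/\lambda).
\]
If $A_\Psi$ is a generator, then $\|\Delta(\lambda)\|=O(1/\lambda)$, so $\eta$ is bounded near zero. \qed

\section{Final remarks}\label{s:final}

Let $p=1$ and let $\beta$ be the Cantor measure on $[0,T_B]$. The model is then well posed by Corollary~\ref{c:half} with $\alpha=\log2/\log3$, but it does not satisfy the hypotheses of the earlier theorems described in the introduction. By \eqref{m:dir} we have $\lambda\|\Psi(\lambda)\|\asymp\sqrt\lambda$, so \eqref{e:greiner} fails. The operator $\Psi$ is unbounded, and $\{S_0(t)\}_{t\ge0}$ is not analytic.

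There is also no common admissibility exponent $r$. For $r=1$, admissibility of the control operator would imply \eqref{e:greiner}. For $r>1$, admissibility of $\Psi$ would mean that
\[
\|\Psi S_0(\cdot)f\|_{L^r((0,T_B);U)}\le C\|f\|_1,\quad f\in\D(A_0).
\]
Take $f=(0,f_2)$, where $f_2$ runs through smooth probability densities with compact supports in $(0,T_B)$ shrinking to $0$. The first coordinate of $\Psi S_0(t)f$ is $\int f_2(a-t)\,\beta(da)$. These functions of $t$ converge weakly to the singular measure $\beta$, so they are not bounded in $L^r$.

\begin{remark}
The conditions of Theorem~\ref{t:main} are sufficient, and we do not claim that they are necessary for an individual operator. Theorem~\ref{t:sharp} says that they cannot be improved in terms of the norms that they involve. Borderline cases may still be decided by additional structure. For instance, the theorem of Barbieri and Engel \cite{BE25} for bounded $\Psi$ with values in an $AM$-space needs no rate of decay. That theorem and the admissibility theorems also hold on state spaces other than $L^p$, and Theorem~\ref{t:main} does not replace them.
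\end{remark}

\end{document}
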